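\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\St}{\mathcal{S}}
\newcommand{\JS}{\mathcal{Z}}
\newcommand{\OI}{\mathcal{O}_\infty}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Sp}{\operatorname{sp}}
\newcommand{\ep}{\varepsilon}

\title{On generic cocycle perturbations of outer actions\\ and unique ergodicity}
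\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Matsumoto and Sogabe constructed a uniquely ergodic automorphism of each unital UCT Kirchberg algebra with finitely generated K-groups. We prove that for every outer action of a countably infinite amenable group on any unital separable purely infinite simple $C^*$-algebra, a generic cocycle perturbation has a unique invariant state, and that this state is pure. A tracial version gives uniquely ergodic actions on the UHF algebras and the Jiang--Su algebra. Counterexamples show that amenability is necessary and that pure infiniteness cannot be weakened to the absence of traces. Ergodicity, in contrast, is generic for all outer actions of countably infinite groups on unital separable simple $C^*$-algebras.
\end{abstract}

{\it Mathematics Subject Classification}: Primary 46L55; Secondary 46L40.

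{\it Keywords and phrases}: simple $C^*$-algebra, Kirchberg algebra, cocycle perturbation, ergodic action, invariant state.

\section{Introduction}

We prove two theorems on the cocycle perturbations of an outer action on a simple $C^*$-algebra. The first says that a generic perturbation is ergodic. The second determines the invariant states of a generic perturbation. In both proofs the action is conjugated by almost invariant unitaries, which are built from the translates of one positive element excising a state.

Let $\alpha$ be an action of a countable discrete group $G$ on a unital separable $C^*$-algebra $\A$, and let $\St(\alpha)$ be the set of its invariant states. The action is {\it outer}\/ if no $\alpha_g$ with $g\ne1$ is inner, {\it ergodic}\/ if $\A^\alpha=\bbC1$, and {\it uniquely ergodic}\/ if $\St(\alpha)$ is a singleton (cf.\ \cite{AD}). For amenable $G$, unique ergodicity implies ergodicity. An automorphism is {\it aperiodic}\/ if it generates an outer action of $\Z$. A {\it cocycle}\/ is a family $u=(u_g)_{g\in G}$ of unitaries with $u_{gh}=u_g\alpha_g(u_h)$. It defines the perturbed action $\alpha^u_g=\Ad u_g\circ\alpha_g$. The cocycles form a Polish space $Z^1(\alpha)$ under pointwise norm convergence, and a property is {\it generic}\/ if it holds on a dense $G_\delta$ subset.

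Matsumoto and Sogabe proved in \cite{MS1} that an outer action of an infinite amenable group on a unital Kirchberg algebra has an ergodic cocycle perturbation. They asked whether such cocycles are dense, as Marrakchi and Vaes had shown for $\mathrm{II}_1$ factors \cite[Theorem B]{MV}. The answer is yes, in much greater generality.

\begin{theorem}\label{thm:erg}
Let $\alpha$ be an outer action of a countably infinite group on a unital separable simple $C^*$-algebra. Then $\alpha^u$ is ergodic for generic $u\in Z^1(\alpha)$.
\end{theorem}

For $\mathrm{II}_1$ factors the corresponding statement fails for groups with property (T) \cite[Section 3]{MV}.

Our main concern is unique ergodicity. By \cite[Theorem 1.2]{MS2}, a unital Kirchberg algebra which satisfies the UCT and has finitely generated K-groups has an aperiodic ergodic automorphism with a unique invariant state, and this state is pure. We remove the finite generation, the UCT and nuclearity. We also allow any infinite amenable group, start from an arbitrary outer action, and treat algebras with traces.

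Let $T(\A)$ be the set of tracial states, and put $d_\sigma(a)=\lim_n\sigma(a^{1/n})$ for $\sigma\in T(\A)$ and $a\geq0$. Write $\precsim$ for Cuntz subequivalence. We use the following comparison property.
\begin{itemize}
\item[(C)] For every nonzero $f\in\A_+$ there is $\eta>0$ such that $q\precsim f$ whenever $q\in\A_+$ satisfies $d_\sigma(q)<\eta$ for all $\sigma\in T(\A)$.
\end{itemize}
For unital simple $\A$ this follows from strict comparison with respect to $T(\A)$. If $T(\A)=\emptyset$, it says exactly that $\A$ is purely infinite.

The set $T(\A)^\alpha$ of invariant traces lies in $\St(\alpha^u)$ for every $u$. For $\tau\in T(\A)^\alpha$, let $M_\tau$ be the weak closure of $\A$ in the GNS representation of $\tau$. We call $\alpha$ {\it tracially free}\/ if $\alpha_g$ is properly outer on $M_\tau$ for all $\tau\in T(\A)^\alpha$ and $g\neq1$. This means that $y=0$ is the only element of $M_\tau$ with $ay=y\alpha_g(a)$ for all $a\in M_\tau$.

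\begin{theorem}\label{thm:main}
Let $\alpha$ be an outer action of a countably infinite amenable group on a unital separable simple $C^*$-algebra $\A$.
\begin{enumerate}
\item If $\A$ is purely infinite, then for generic $u\in Z^1(\alpha)$ the action $\alpha^u$ has exactly one invariant state, and this state is pure.
\item Suppose that $T(\A)\ne\emptyset$, that $\A$ satisfies \textup{(C)}, and that $\alpha$ is tracially free. Suppose also that either $T(\A)^\alpha$ is a singleton, or $\alpha$ is cocycle conjugate to $\alpha\otimes\id_\JS$, where $\JS$ is the Jiang--Su algebra. Then $\St(\alpha^u)=T(\A)^\alpha$ for generic $u\in Z^1(\alpha)$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:exist}
\begin{enumerate}
\item Every pure state of a unital separable purely infinite simple $C^*$-algebra is the unique invariant state of an aperiodic ergodic automorphism.
\item Every countably infinite amenable group has a uniquely ergodic outer action on every unital separable simple exact $\JS$-stable $C^*$-algebra with a unique tracial state.
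\end{enumerate}
\end{corollary}

For single automorphisms we obtain a complete criterion.

\begin{corollary}\label{cor:Z}
Let $\alpha$ be an automorphism of an infinite dimensional unital separable simple $C^*$-algebra $\A$ satisfying \textup{(C)}. The following are equivalent.
\begin{enumerate}
\item $\Ad u\circ\alpha$ is uniquely ergodic for some unitary $u\in\A$.
\item $\Ad u\circ\alpha$ is uniquely ergodic for a generic unitary $u\in\A$.
\item Either $T(\A)=\emptyset$ and $\alpha$ is aperiodic, or $T(\A)^\alpha=\{\tau\}$ and $\alpha$ is aperiodic on $M_\tau$.
\end{enumerate}
\end{corollary}

Theorem \ref{thm:erg} suggests that Theorem \ref{thm:main} (i) might hold for all traceless simple algebras, or for all infinite groups. Both extensions are false.

\begin{theorem}\label{thm:sharp}
Let $G$ be a countably infinite group.
\begin{enumerate}
\item If $G$ is not amenable, then every unital Kirchberg algebra has an outer $G$-action none of whose cocycle perturbations has an invariant state.
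\item If $G$ is amenable, then some unital separable simple $C^*$-algebra with properly infinite unit has an outer $G$-action all of whose cocycle perturbations have more than one invariant state.
\end{enumerate}
\end{theorem}

Nevertheless, every countably infinite group has some uniquely ergodic outer action on every unital Kirchberg algebra (Proposition \ref{prop:allG}).

\begin{remark}
The tensor shifts on $\bigotimes_\Z\mathcal O_2$ and $\bigotimes_\Z M_2(\bbC)$ have infinitely many invariant states. By Corollary \ref{cor:Z}, they become uniquely ergodic after perturbation by suitable unitaries arbitrarily close to $1$. According to the preprint \cite{OAI}, the absorption of $\id_\JS$ in Theorem \ref{thm:main} (ii) is automatic when $\A$ is nuclear and $\JS$-stable; we do not use this. We do not decide whether the algebra in Theorem \ref{thm:sharp} (ii) can be nuclear, or whether (C) is needed when $T(\A)\neq\emptyset$.
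\end{remark}

The Baire category scheme is that of \cite{MV}, and has a classical ancestor in the construction of skew products \cite{GW}. Combining excision with Kishimoto's lemma and summing over a F{\o}lner set is a device from the work of Sato \cite{Sato} and Szab\'o \cite{Sz} on equivariant property (SI). Here it is used to make unitaries which move all invariant states at once. Theorem \ref{thm:sharp} (ii) is an equivariant version of a construction of R{\o}rdam \cite{R1}.

A Kirchberg algebra is a separable nuclear purely infinite simple $C^*$-algebra; the UCT is not assumed. In Sections \ref{sec:review}--\ref{sec:states}, $\alpha$ is an outer action of a countably infinite group $G$ on a unital separable simple $C^*$-algebra $\A$, which is then infinite dimensional.

\section{Review of cocycle perturbations and excision}\label{sec:review}

Fix a free ultrafilter $\omega$ on $\N$ and let $\A_\omega\supset\A$ be the norm ultrapower. The actions induced by $\alpha$ on $\A_\omega$, $\A^{**}$ and $M_\tau$ are again written $\alpha$. Unitaries and projections of $\A_\omega$ lift to sequences of unitaries and projections of $\A$. For a finite set $K\subset G$ and $\delta>0$, an element $x$ is {\it $(K,\delta)$-invariant}\/ if $\|\alpha_s(x)-x\|<\delta$ for all $s\in K$.

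Let $u\in Z^1(\alpha)$ and let $v\in\A$ be a unitary. Then $u'_g=vu_g\alpha_g(v^*)$ is a cocycle, and
\begin{equation}\label{eq:conj}
\begin{gathered}
\|u'_g-u_g\|=\|\alpha^u_g(v)-v\|,\qquad
\alpha^{u'}_g(a)=v\,\alpha^u_g(v^*av)\,v^*,\\
\St(\alpha^{u'})=\{\varphi(v^*\cdot v)\mid\varphi\in\St(\alpha^u)\}.
\end{gathered}
\end{equation}
The hypotheses of our theorems pass from $\alpha$ to $\alpha^u$. To approximate $u$ by cocycles with a given property, we may therefore replace $\alpha$ by $\alpha^u$ and look for a suitable $(K,\delta)$-invariant unitary $v$.

The set $\{(u,\varphi)\mid\varphi\in\St(\alpha^u)\}$ is closed and the state space is compact. Hence
\begin{equation}\label{eq:open}
\{u\in Z^1(\alpha)\mid\St(\alpha^u)\subset O\}\ \text{ is open for every weak$^*$ open set } O.
\end{equation}

We recall three known facts.
\begin{itemize}
\item[(a)] The pure states of $\A$ are weak$^*$ dense in its state space \cite[11.2.4]{Dix}.
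\item[(b)] For a pure state $\psi$ there is a net of positive elements $f_\lambda$ of norm one with $\|f_\lambda(a-\psi(a))f_\lambda\|\to0$ for all $a\in\A$ \cite[Proposition 2.2]{AAP}.
\item[(c)] For $g\ne1$, $a\in\A$ and a nonzero hereditary subalgebra $\B\subset\A$, one has $\inf\{\|fa\alpha_g(f)\|\mid f\in\B_+,\ \|f\|=1\}=0$ \cite[Lemma 1.1]{Kis}.
\end{itemize}

\begin{lemma}\label{lem:excision}
Let $\psi$ be a state on $\A$. There are positive contractions $f_n\in\A$ and nonzero $f_n'\in\A_+$ with $f_nf'_n=f'_n$ such that $f=(f_n)\in\A_\omega$ satisfies
\begin{equation}\label{eq:f}
faf=\psi(a)f^2,\qquad \alpha_g(f)\,a\,\alpha_h(f)=0\qquad(a\in\A,\ g\ne h).
\end{equation}
In particular $\|f\|=1$.
\end{lemma}

\begin{proof}
By separability it suffices to solve, in $\A$, finitely many inequalities $\|fy\alpha_g(f)\|<\ep$, where either $g=1$ and $\psi(y)=0$, or $g\ne1$. By (a) and (b), some positive $f$ of norm one satisfies those with $g=1$.

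Suppose that a positive $f$ of norm one satisfies some of the inequalities. For $t<1$ close to $1$, so does $f_t=\min(1,f/t)$. This element acts as a unit on the hereditary subalgebra $\B$ generated by $(f-t)_+\neq0$. Hence every positive contraction of $\B$ satisfies the same inequalities, and (c) lets us add one more. When all of them hold, take the pair $f_t$, $(f-t)_+$.
\end{proof}

\begin{lemma}\label{lem:theta}
For finite sets $F,K\subset G$ and $\delta>0$ there is a finitely supported $\theta:G\to[0,1]$ with $\theta=1$ on $F$ and $|\theta(s^{-1}g)-\theta(g)|<\delta$ for all $s\in K$, $g\in G$.
\end{lemma}

\begin{proof}
We may assume $1\in K=K^{-1}$. Put $l(g)=\inf\{j\ge0\mid g\in K^jF\}\in[0,\infty]$ and $\theta(g)=\max(0,1-\delta\, l(g)/2)$.
\end{proof}

\section{Ergodicity of generic perturbations}

For self-adjoint $a\in\A$, let $d(a)$ be the diameter of the spectrum $\Sp(a)$.

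\begin{lemma}\label{lem:move}
Let $a\in\A$ be self-adjoint with $d(a)>0$. For every $(K,\delta)$ there are a $(K,\delta)$-invariant unitary $v\in\A$ and $g\in G$ such that $\|\alpha_g(v^*av)-v^*av\|>d(a)/4$.
\end{lemma}

\begin{proof}
It is enough to find $v$ in $\A_\omega$. Put $d=d(a)$. We may assume $\|\alpha_g(a)-a\|\le d/4$ for all $g$, since otherwise $v=1$ works. Take a state $\psi$ with $\psi(a)=\max\Sp(a)$, and take $f$ as in Lemma \ref{lem:excision}.

Let $\Omega$ be the GNS vector of a state on $\A_\omega$ with value $1$ at $f$, and put $H_0=\overline{\A\Omega}$. As $f\Omega=\Omega$, \eqref{eq:f} gives
\[
fy\Omega=\psi(y)\Omega,\qquad \alpha_g(f)y\Omega=0\qquad(y\in\A,\ g\ne1).
\]
So $\Omega$ induces $\psi$ on $\A$, the element $f$ acts on $H_0$ as the projection onto $\bbC\Omega$, and its other translates vanish on $H_0$.

Since $\A$ acts faithfully on $H_0$, there is a unit vector $\xi\in\A\Omega$ with $\langle a\xi,\xi\rangle<\min\Sp(a)+d/4$ and $\langle\xi,\Omega\rangle$ real. Choose $b\in\A$ with $b\Omega=(\Omega-\xi)/\|\Omega-\xi\|$. Take $\theta$ from Lemma \ref{lem:theta} with $F=\{1\}$, and put
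\[
h=\sum_{g\in G}\theta(g)\alpha_g(bfb^*),\qquad v=e^{\pi ih}.
\]
The translates of $bfb^*$ are mutually orthogonal by \eqref{eq:f}. Thus
\[
\|\alpha_s(h)-h\|\le\|b\|^2\max_g|\theta(s^{-1}g)-\theta(g)|,
\]
and $v$ is $(K,\delta)$-invariant if $\theta$ varies slowly enough.

On $H_0$ the element $h$ is the projection onto $\bbC b\Omega$. So $v$ is a reflection there, and $v\Omega=\xi$. As $G$ is infinite, there is $g$ with $\theta(g^{-1})=0$. Then $\alpha_g(h)$ vanishes on $H_0$, and $\alpha_g(v)\Omega=\Omega$. Therefore
\[
\langle(\alpha_g(v^*av)-v^*av)\Omega,\Omega\rangle=\psi(\alpha_g(a))-\langle a\xi,\xi\rangle>d/2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:erg}]
For nonscalar self-adjoint $a$, consider the set of $u$ such that $\|\alpha^u_g(a)-a\|>d(a)/4$ for some $g$. It is open, and it is dense by \eqref{eq:conj} and Lemma \ref{lem:move}. Let $u$ lie in these sets for a countable dense family of such $a$. Suppose that $\alpha^u$ fixes a nonscalar self-adjoint $b$. Take $a$ in the family with $\|a-b\|<d(b)/10$. Then $\|\alpha^u_g(a)-a\|<d(b)/5\le d(a)/4$ for all $g$, a contradiction.
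\end{proof}

\section{Fixed points in the tracial representations}

This section is needed only for Theorem \ref{thm:main} (ii). We assume that $G$ is amenable and $\alpha$ is tracially free. For $\tau\in T(\A)^\alpha$, let $E_\tau:M_\tau\to M_\tau^\alpha$ be the $\tau$-preserving conditional expectation. For finite $F\subset G$ put $m_F=|F|^{-1}\sum_{g\in F}\alpha_g$. Then $\|E_\tau(y)\|_2\le\|m_F(y)\|_2$, and $m_F(y)\to E_\tau(y)$ in $2$-norm along a F{\o}lner sequence. We want to perturb $\alpha$ so that
\begin{equation}\label{eq:star}
E_\tau(a^*a-aa^*)=0\qquad\text{for all } a\in\A,\ \tau\in T(\A)^\alpha.
\end{equation}

For a single factor and cocycles in $M_\tau$ this is \cite[Theorem B]{MV}, which rests on free independence \cite{PSV}; see also \cite{HM}. We need cocycles in $\A$, and $M_\tau$ may have a center, so we give a direct argument with random phases. In the next two lemmas $\tau$ is fixed, $M=M_\tau$ and $E=E_\tau$.

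\begin{lemma}\label{lem:random}
Let $b\in M^\alpha$ be a self-adjoint contraction with zero center-valued trace and $\|b\|_2\ge\ep>0$. For every finite $K\subset G$ and $\eta>0$ there is a self-adjoint $h\in M$ with
\[
\|h\|_4^2\le16/\ep^2,\quad \|[h,b]\|_2\ge\ep/2,\quad\|E(h)\|_2<\eta,\quad\|\alpha_s(h)-h\|_2<\eta\ \ (s\in K).
\]
\end{lemma}

\begin{proof}
For a finitely supported probability measure $\mu$ on the unitary group of $M$, put $T_\mu^g(y)=\int wy\alpha_g(w^*)\,d\mu(w)$. We claim that there are measures $\mu_n$, invariant under $w\mapsto w^*$, such that in $2$-norm
\begin{equation}\label{eq:mu}
T^1_{\mu_n}(b)\to0,\qquad T^g_{\mu_n}(y)\to0\quad(g\ne1,\ y\in\{1,b,b^2\}).
\end{equation}
Take finitely many of these pairs $(g,y)$. Let a unitary $w$ act on the corresponding direct sum of copies of $L^2(M)$ by $y\mapsto wy\alpha_g(w^*)$. In the closed convex hull of the orbit of the given tuple, the element of least norm is fixed and has entries in $M$. Its entries with $g\ne1$ vanish by proper outerness. The entry for $(1,b)$ is central with zero center-valued trace, so it vanishes too. Hence some $\mu$ makes all these $T^g_\mu(y)$ small. Let $\check\mu$ be the image of $\mu$ under $w\mapsto w^*$. The symmetric measure $\check\mu*\mu$ works as well, since $T^g_{\check\mu*\mu}=T^g_{\check\mu}T^g_\mu$. This proves the claim.

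Write $\mu_n=\sum_j\lambda_j\delta_{w_j}$ and $T^g=T^g_{\mu_n}$. Let $\zeta_j$ be independent random variables, uniformly distributed on the unit circle. For a finite set $F\subset G$ put
\[
Y=\sum_j\zeta_j\lambda_j^{1/2}w_j,\qquad X=|F|^{-1/2}\sum_{g\in F}\alpha_g(Y)=\sum_j\zeta_jX_j,
\]
where $X_j=(\lambda_j/|F|)^{1/2}\sum_{g\in F}\alpha_g(w_j)$. By symmetry $\Ex[Y^*y\alpha_g(Y)]=T^g(y)$. Hence $\Ex\,\tau(Y^*\alpha_g(Y))=\tau(T^g(1))$, and
\[
\Ex\,\tau\big([Y,b]^*\alpha_g([Y,b])\big)=\tau\big(b^2T^g(1)-2bT^g(b)+T^g(b^2)\big).
\]
As $n\to\infty$, these tend to $\delta_{g,1}$ and $2\|b\|_2^2\delta_{g,1}$ by \eqref{eq:mu}. It follows that
\[
\Ex\|[X,b]\|_2^2\to2\|b\|_2^2,\qquad \Ex\|\alpha_s(X)-X\|_2^2\to|sF\triangle F|/|F|.
\]
For any finite $L\subset G$ we also have $\Ex\|E(X)\|_2^2\le|F|\,\Ex\|m_L(Y)\|_2^2\to|F|/|L|$. Since $G$ is infinite, $\Ex\|E(X)\|_2^2\to0$. Finally, pairing the phases gives
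\[
\Ex\|X\|_4^4\le\Big\|\sum_jX_j^*X_j\Big\|_2^2+\Big\|\sum_jX_jX_j^*\Big\|_2^2\to2,
\]
because both sums equal $|F|^{-1}\sum_{g,g'\in F}\alpha_g(T^{g^{-1}g'}(1))$.

Put $\Lambda=64/(\ep\eta)^2$ and $D=\|E(X)\|_2^2+\sum_{s\in K}\|\alpha_s(X)-X\|_2^2$. Choose $F$ with $\Lambda\sum_{s\in K}|sF\triangle F|/|F|<\ep^2/2$. For large $n$ the inequality
\[
\|[X,b]\|_2^2>\ep^2+\frac{\ep^2}{4}\|X\|_4^4+\Lambda D
\]
holds in expectation, hence for some choice of the phases. Its left side is at most $4\|X\|_4^2$. So $\|X\|_4^2\le16/\ep^2$, and then $D<\eta^2$. The real or the imaginary part of $X$ is the required $h$.
\end{proof}

\begin{lemma}\label{lem:inf}
Let $c=a^*a-aa^*$ for a contraction $a\in\A$. Let $V$ be the path component of $1$ in the set of $(K,\delta)$-invariant unitaries of $\A$. Then $\inf_{v\in V}\|E(v^*cv)\|_2=0$.
\end{lemma}

\begin{proof}
Suppose that the infimum is $\ep>0$. Put $R=512/\ep^3$ and $t=\ep/(16R^2)$. Take any $v\in V$, and put $c'=v^*cv$ and $b=E(c')$. Being a limit of averages of commutators, $b$ has zero center-valued trace.

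Let $(F_n)$ be a F{\o}lner sequence. Let $h_n$ be given by Lemma \ref{lem:random} for the set $F_n$ and $\eta=\ep/32$. Truncating $h_n$ at $\pm R$ changes it by at most $\|h_n\|_4^2/R\le\ep/32$ in $2$-norm. By Kaplansky's density theorem there is a self-adjoint $h_n'\in\A$ with $\|h_n'\|\le R$ and $\|h'_n-h_n\|_2<\ep/16$. Then $k_n=m_{F_n}(h'_n)\in\A$ satisfies
\[
\|k_n\|\le R,\qquad \|\alpha_g(k_n)-k_n\|\to0\ \ (g\in G),\qquad\|k_n-E(k_n)-h_n\|_2<\ep/8.
\]
Hence $\|(\id-E)([k_n,b])\|_2=\|[k_n-E(k_n),b]\|_2\ge\ep/4$. For $w_n=e^{itk_n}$, Taylor's formula gives
\[
\|w_n^*bw_n-b+it[k_n,b]\|\le2t^2R^2=t\ep/8.
\]
So $\|(\id-E)(w_n^*bw_n)\|_2\ge t\ep/8$, that is,
\[
\|E(w_n^*bw_n)\|_2^2\le\|b\|_2^2-(t\ep/8)^2.
\]

The element $c'-b$ lies in the $2$-norm closed span of the elements $y-\alpha_g(y)$ with $y\in M$. Since $E\circ\alpha_g=E$ and $\|\alpha_g(w_n)-w_n\|\to0$, we get $\|E(w_n^*(c'-b)w_n)\|_2\to0$. For large $n$, the path $ve^{isk_n}$, $0\le s\le t$, shows that $vw_n\in V$. Therefore $\ep^2\le\|E(v^*cv)\|_2^2-(t\ep/8)^2$. This holds for all $v\in V$, contrary to the definition of $\ep$.
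\end{proof}

When there are several invariant traces, we glue the unitaries by a convexity argument of the kind used in \cite{CETWW}.

\begin{proposition}\label{prop:star}
Under the hypotheses of Theorem \ref{thm:main} \textup{(ii)}, the action $\alpha^u$ satisfies \eqref{eq:star} for generic $u$.
\end{proposition}

\begin{proof}
Fix $c$ as in Lemma \ref{lem:inf} and $\ep>0$. Consider the open set of those $u$ such that
\[
\max_{\tau\in T(\A)^\alpha}\Big\||F|^{-1}\sum_{g\in F}\alpha^u_g(c)\Big\|_{2,\tau}^2<\ep\quad\text{for some finite } F\subset G.
\]
By separability it suffices to show that this set is dense. Put $\Phi_{v,F}(\tau)=\tau(m_F(v^*cv)^2)$. This is a continuous affine function $T(\A)^\alpha\to[0,1]$. By \eqref{eq:conj}, we must find a $(K,\delta)$-invariant unitary $v$ and a set $F$ with $\max\Phi_{v,F}<\ep$.

By Lemma \ref{lem:inf}, for each $\tau$ there are $v\in V$ and $F$ with $\Phi_{v,F}(\tau)<\ep$. This finishes the proof if $T(\A)^\alpha$ is a singleton.

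In general, the Hahn--Banach theorem gives a convex combination with $\max\sum_j\lambda_j\Phi_{v_j,F_j}<\ep$. If $F$ is sufficiently invariant under right translations, then $m_F\circ m_{F_j}$ is close to $m_F$ in norm. As $m_F$ contracts each $\|\cdot\|_{2,\tau}$, we may replace all the $F_j$ by one such $F$. Choose a path $v:[0,1]\to V$ which stays at each $v_j$ for a time close to $\lambda_j$. Then
\begin{equation}\label{eq:int}
\max_\tau\int_0^1\Phi_{v(t),F}(\tau)\,dt<\ep.
\end{equation}

There is a unital embedding $C[0,1]\subset\JS$ under which the unique trace $\tau_\JS$ restricts to Lebesgue measure \cite[Theorem 2.1]{R2}. So we may regard $v$ as a unitary of $\A\otimes\JS$. Since $\alpha$ absorbs $\id_\JS$ and $\JS\cong\JS^{\otimes\infty}$, there is a unital copy of $\JS$ in $(\A_\omega\cap\A')^\alpha$. It yields an equivariant homomorphism $\iota:\A\otimes\JS\to\A_\omega$ which is the identity on $\A$.

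For any $\tau_n\in T(\A)^\alpha$, the trace $(\lim_\omega\tau_n)\circ\iota$ has the form $\tau\otimes\tau_\JS$ with $\tau\in T(\A)^\alpha$. Lift the $(K,\delta)$-invariant unitary $\iota(v)$ to unitaries $v_n'\in\A$. By \eqref{eq:int}, $\lim_\omega\max\Phi_{v'_n,F}<\ep$, so some $v_n'$ is as required.
\end{proof}

\section{Invariant states}\label{sec:states}

In this section $G$ is amenable. We first find an almost invariant element $p$, large in every trace, on which all invariant states are almost tracial. We then rotate $1-p$ into a region where $\A$ acts by scalars. In the purely infinite case one simply takes $p=0$.

\begin{lemma}\label{lem:p}
Suppose that $T(\A)\neq\emptyset$ and that $\alpha$ satisfies \eqref{eq:star}. For finite sets $\F\subset\A$, $K\subset G$ and $\ep>0$, there is a $(K,\ep)$-invariant positive contraction $p\in\A$ such that
\[
\|[p,a]\|<\ep,\qquad\sigma(1-p)<\ep,\qquad|\varphi(p(a^*a-aa^*))|<\ep
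\]
for all $a\in\F$, $\sigma\in T(\A)$ and $\varphi\in\St(\alpha)$.
\end{lemma}

\begin{proof}
Let $z$ be the largest finite central projection of $\A^{**}$. It is fixed by $\alpha$, and $\sigma(z)=1$ for $\sigma\in T(\A)$. We claim that $\varphi(z(a^*a-aa^*))=0$ for $\varphi\in\St(\alpha)$ and $a\in\A$.

We may assume $\varphi(z)\ne0$. The center-valued trace $\mathrm{Tr}$ of $z\A^{**}$ commutes with $\alpha$. So $\tau=\varphi(z)^{-1}\varphi(\mathrm{Tr}(z\,\cdot))$ is an invariant normal tracial state on $\A^{**}$. Its support $z_\tau\le z$ is central, $z_\tau\A^{**}=M_\tau$, and $\varphi(z-z_\tau)=\varphi(z)\tau(z-z_\tau)=0$. Thus $\varphi(z\,\cdot)$ is an invariant normal functional on $M_\tau$. It therefore factors through $E_\tau$, and the claim follows from \eqref{eq:star}.

We now argue as for quasicentral approximate units. To a positive contraction $p\in\A$ assign the finite tuple consisting of
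\[
\alpha_s(p)-p,\qquad[p,a],\qquad\sigma\mapsto\sigma(1-p),\qquad\varphi\mapsto\varphi(p(a^*a-aa^*))
\]
for $s\in K$ and $a\in\F$. This is an affine map into a direct sum of copies of $\A$ and of the spaces of continuous affine functions on $T(\A)$ and $\St(\alpha)$. On the latter spaces every bounded functional is a linear combination of point evaluations. Hence the tuple tends weakly to $0$ along a net of positive contractions converging $\sigma$-weakly to $z$. By Mazur's theorem it has norm less than $\ep$ at some convex combination of them.
\end{proof}

By a {\it limit state}\/ we mean a state $(a_n)\mapsto\lim_\omega\varphi_n(a_n)$ on $\A_\omega$ with all $\varphi_n\in\St(\alpha)$. Limit states are $\alpha$-invariant.

\begin{proposition}\label{prop:rotate}
Suppose that $\A$ satisfies \textup{(C)} and $\alpha$ satisfies \eqref{eq:star}, which is vacuous if $T(\A)=\emptyset$. Let $\psi\in\St(\alpha)$. For every $(K,\delta)$ there is a $(K,\delta)$-invariant unitary $v\in\A_\omega$ with the following properties.
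\begin{enumerate}
\item If $T(\A)=\emptyset$, there is a projection $r\in\A_\omega$ such that $rar=\psi(a)r$ for all $a\in\A$, and $\varphi(v^*rv)=1$ for all limit states $\varphi$.
\item If $\psi$ is a trace, then $\varphi(v^*(a^*a-aa^*)v)=0$ for all $a\in\A$ and all limit states $\varphi$.
\end{enumerate}
\end{proposition}

\begin{proof}
{\it Step 1: the elements $p$ and $x$.}
Take $f_n,f_n'$ and $f$ from Lemma \ref{lem:excision}. Let $\eta_n$ be the constant in (C) for $f_n'$. If $T(\A)=\emptyset$, put $p_n=0$. Otherwise choose $p_n$ by Lemma \ref{lem:p} with tolerance $\min(1,\eta_n)/n$. Here we use finite sets increasing to $G$, and finite sets $\F_n\ni f_n$ increasing to a dense subset of $\A$.

For $\sigma\in T(\A)$ we have $d_\sigma((1-p_n-1/n)_+)\le n\sigma(1-p_n)<\eta_n$. So in both cases (C) gives $x_n\in (f_n')^{1/2}\A$ with $\|x_n^*x_n-(1-p_n)\|\le2/n$. Put $p=(p_n)$ and $x=(x_n)$. Then $p$ is fixed by $\alpha$ and commutes with $\A$ and with every $\alpha_g(f)$. Moreover
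\begin{equation}\label{eq:px}
fx=x,\qquad x^*x=1-p,\qquad\varphi(p(a^*a-aa^*))=0
\end{equation}
for all $a\in\A$ and all limit states $\varphi$.

{\it Step 2: the unitary $v$.}
Let $F\subset G$ be finite and let $\theta$ be a function as in Lemma \ref{lem:theta}. Put
\[
X=|F|^{-1/2}\sum_{g\in F}\alpha_g(x),\qquad e=\sum_{g\in G}\theta(g)\alpha_g(f).
\]
By \eqref{eq:f}, \eqref{eq:px} and the invariance of $\psi$, the element $e$ is a positive contraction commuting with $p$, and
\begin{equation}\label{eq:X}
eX=X,\qquad X^*aX=\psi(a)(1-p)\quad(a\in\A).
\end{equation}
The same relations give
\[
\|\alpha_s(X)-X\|^2\le|sF\triangle F|/|F|,\qquad\|\alpha_s(e)-e\|\le\max_g|\theta(s^{-1}g)-\theta(g)|.
\]
The contraction $Y=X(1-e)$ satisfies $Y^2=0$. So $k=Y-Y^*$ is skew-adjoint with $-k^2=Y^*Y+YY^*\le1$, and
\[
v=(1+k^2)^{1/2}+k
\]
is a unitary. If $X$ and $e$ are $(K,\delta')$-invariant, then $v$ is $(K,4\delta'+\sqrt{8\delta'})$-invariant. By amenability we can choose $F$, and then $\theta$, so that $v$ is $(K,\delta)$-invariant.

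{\it Step 3: the effect of $v$ on a limit state.}
Let $\varphi$ be a limit state with GNS vector $\Omega$. For $a\in\A$ and $g\in G$, the translates of $a^*\alpha_g(f)^2a$ are mutually orthogonal by \eqref{eq:f}. There are infinitely many of them and $\varphi$ is invariant, so $\alpha_g(f)a\Omega=0$.

Since $e$ commutes with $p$, it follows that $e$ vanishes on $H_0=\overline{C^*(\A,p)\Omega}$. So do $X^*=X^*e$ and $Y^*$. On $H_0$ we therefore have $k=X$ and
\[
1+k^2=1-(1-e)(1-p)(1-e)=p.
\]
As $H_0$ is invariant under $p$, we obtain
\[
v\Omega=p^{1/2}\Omega+X\Omega,\qquad X\Omega\perp H_0.
\]
Together with \eqref{eq:X} this gives
\[
\varphi(v^*av)=\varphi(pa)+\varphi(1-p)\psi(a)\qquad(a\in\A).
\]
Now (ii) follows from \eqref{eq:px}. If $T(\A)=\emptyset$, then $p=0$, the element $X$ is an isometry, and $v\Omega=X\Omega$. So $r=XX^*$ satisfies (i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
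Proposition \ref{prop:rotate} holds for every sequence $(\varphi_n)$ in $\St(\alpha)$. Hence, after lifting $v$ and $r$ to $\A$, its conclusions hold approximately and uniformly over $\St(\alpha)$.

(i) For a contraction $a\in\A$ and $\ep>0$, let $O(a,\ep)$ be the set of those $u$ for which there are a projection $r\in\A$ and a scalar $|\lambda|\le1$ with
\[
\|r(a-\lambda)r\|<\ep,\qquad\varphi(1-r)<\ep\quad\text{for all }\varphi\in\St(\alpha^u).
\]
This set is open by \eqref{eq:open}. It is dense by \eqref{eq:conj} and Proposition \ref{prop:rotate} (i). Let $u$ belong to $O(a,1/m)$ for all $m\in\N$ and all $a$ in a countable dense subset of the unit ball. The set $\St(\alpha^u)$ is nonempty by amenability.

Let $\varphi,\varphi'\in\St(\alpha^u)$, and let $\rho\le\varphi$ be a positive functional. Take $r,\lambda$ as above and put $y=a-\lambda$. Writing $y=ryr+(1-r)y+ry(1-r)$, the Cauchy--Schwarz inequality gives
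\[
|\rho(a)-\lambda\rho(1)|\le\ep+4\sqrt\ep.
\]
The same estimate holds for $\varphi'$ in place of $\rho$. Letting $\ep=1/m\to0$, we get $\rho=\rho(1)\varphi'$. The case $\rho=\varphi$ shows that the invariant state is unique. The general case shows that it is pure.

(ii) For $a\in\A$ and $\ep>0$, consider the set of those $u$ with $|\varphi(a^*a-aa^*)|<\ep$ for all $\varphi\in\St(\alpha^u)$. It is open by \eqref{eq:open}. An invariant trace $\psi$ exists by amenability. By \eqref{eq:conj} and Proposition \ref{prop:rotate} (ii), the closure of the set contains every $u$ such that $\alpha^u$ satisfies \eqref{eq:star}. So the set is dense by Proposition \ref{prop:star}. Intersecting countably many such sets, we see that for generic $u$ every state in $\St(\alpha^u)$ is tracial. Hence $\St(\alpha^u)=T(\A)^{\alpha^u}=T(\A)^\alpha$.
\end{proof}

\section{Uniquely ergodic automorphisms}

The next lemma is known (cf.\ the proof of \cite[Corollary 3]{AW}). We include a short argument.

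\begin{lemma}\label{lem:aper}
Every infinite dimensional unital separable simple $C^*$-algebra $\A$ has an aperiodic automorphism.
\end{lemma}

\begin{proof}
A separable $C^*$-algebra without continuous trace has a nontrivial central sequence \cite[Theorem 2.4]{AP}. So $\A$ has a central sequence of positive contractions $h_k$ with $0,1\in\Sp(h_k)$. Let $(u_j)$ be dense in the unitary group, and let $n\in\N$. In the Polish group of approximately inner automorphisms, every $\beta$ with $\beta^n$ inner lies in one of the closed sets $C_{n,j}=\{\beta\mid\|\beta^n-\Ad u_j\|\le1/4\}$.

Suppose that $C_{n,j}$ has nonempty interior. Then it contains some $\Ad u$, together with $\Ad(uw_k)$ for all large $k$, where $w_k=e^{\pi ih_k/n}$. As $\|(uw_k)^n-u^nw_k^n\|\to0$, we get $\limsup_k\|\Ad w_k^n-\id\|\le1/2$. But $\pm1\in\Sp(w_k^n)$, so Kaplansky's density theorem in an irreducible representation gives $\|\Ad w_k^n-\id\|=2$. Hence every $C_{n,j}$ is nowhere dense, and Baire's theorem applies.
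\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:exist}]
(i) By Lemma \ref{lem:aper} and Theorem \ref{thm:main} (i), there is an aperiodic uniquely ergodic automorphism whose invariant state is pure. The automorphisms of a separable simple $C^*$-algebra act transitively on its pure states \cite{KOS}. So a conjugate of this automorphism has the prescribed invariant state.

(ii) Such an algebra $\A$ has strict comparison with respect to its trace \cite[Corollary 4.6]{R2}, hence satisfies (C). On $\A\cong\A\otimes\bigotimes_G\JS$ take the tensor product of the trivial action and the Bernoulli shift. Since $G$ is infinite, this action is outer on the factor $M_\tau$. Now apply Theorem \ref{thm:main} (ii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:Z}]
(iii) $\Rightarrow$ (ii). The map $u\mapsto u_1$ identifies $Z^1(\alpha)$ with the unitary group. By Theorem \ref{thm:main}, we need only check tracial freeness when $T(\A)^\alpha=\{\tau\}$. In that case $\alpha$ fixes no nontrivial central projection of $M_\tau$. For $n\neq0$ there is a largest central projection on which $\alpha^n$ is inner, and $\alpha^n$ is properly outer on its complement \cite{Kal}. This projection is fixed by $\alpha$ and is not $1$. So it is $0$.

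(ii) $\Rightarrow$ (i) is clear.

(i) $\Rightarrow$ (iii). Let $\beta=\Ad u\circ\alpha$ be uniquely ergodic. If $T(\A)=\emptyset$, put $\B=\A$. Otherwise the invariant state is a trace $\tau$, and we put $\B=M_\tau$. In both cases $\beta$ is ergodic on $\B$. For $M_\tau$ this holds because a nonzero fixed projection $r$ gives the invariant state $\tau(r\,\cdot)/\tau(r)$.

Suppose that $\beta^n=\Ad w$ with $w\in\B$ and $n\ge1$. Then $\Z/n\Z$ acts ergodically on $\B^{\beta^n}=\B\cap\{w\}'$. Its eigenspaces have dimension at most one, so this algebra is finite dimensional. It contains $w$. Thus $w$ has finitely many spectral projections $r_j$, and each $r_j\B r_j$ is finite dimensional. Then $\B$ is finite dimensional, a contradiction.
\end{proof}

\section{Examples}

{\bf 1.} Uniquely ergodic actions of arbitrary infinite groups.

We use the actions constructed by Matsumoto and Sogabe in \cite{MS1}. The argument below shortens that of \cite[Section 6]{MS2} and needs no K-theoretic hypothesis.

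\begin{proposition}\label{prop:allG}
Every countably infinite group $G$ has an outer action on every unital Kirchberg algebra $\A$ with a unique invariant state. This state is pure.
\end{proposition}

\begin{proof}
By \cite[Section 3]{MS1} there are a unital $C^*$-algebra $\E\subset B(H)$ and a nonzero projection $e\in\E$ with $e\E e=\bbC e$ such that $\A\cong e\T e$. Here $\T$ is the Toeplitz--Pimsner algebra of the $\E$-bimodule $H\otimes\ell^2(G)\otimes\E$, where we have relabeled the index set $\Z$ of \cite{MS1} by $G$.

Let $T_{\xi,h}$ be the creation operator of $\xi\otimes\delta_h\otimes1$, for a unit vector $\xi$. These are isometries, and $T_{\xi,h}^*\E T_{\xi',h'}=0$ for $h\ne h'$. The algebra $\T$ is the closed span of
\begin{equation}\label{eq:span}
\E,\qquad T_{\xi,h}\T,\qquad\T T_{\xi,h}^*.
\end{equation}
Let $G$ fix $\E$ and act by $\gamma_g(T_{\xi,h})=T_{\xi,gh}$. This action restricts to $e\T e$. The vacuum expectation $\T\to\E$ gives an invariant state $\varphi_0$ on $e\T e$.

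Let $\varphi$ be any invariant state on $e\T e$, and let $0\le\rho\le\varphi$. Extend both to $\T$ by compressing with $e$. The projections $T_{\xi,h}T_{\xi,h}^*$, $h\in G$, are orthogonal and are permuted transitively. So $\varphi$ and $\rho$ vanish on them. By the Cauchy--Schwarz inequality, $\rho$ vanishes on the last two families in \eqref{eq:span}. Since $e\E e=\bbC e$, we get $\rho=\rho(e)\varphi_0$. This proves uniqueness and purity.

For outerness, take $\xi\in eH$ and consider the isometries $s_h=T_{\xi,h}e$ of $e\T e$. For $g\ne1$ and $w\in\T$, \eqref{eq:span} shows that $\|s_{gh}^*ws_h\|\to0$ as $h\to\infty$. If $\gamma_g=\Ad w$ on $e\T e$, then $s_{gh}^*ws_h=w$ for all $h$, which is impossible.
\end{proof}

\medskip
{\bf 2.} Actions whose perturbations have no invariant state.

\begin{proof}[Proof of Theorem \ref{thm:sharp} \textup{(i)}]
Since $G$ is not amenable, it acts affinely and without a fixed point on a compact metrizable convex set $\Delta$. Taking barycenters shows that $C(\Delta)$ has no invariant state.

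Choose a faithful unital covariant representation of $C(\Delta)$, of infinite multiplicity, on a separable Hilbert space $H$. The Toeplitz--Pimsner algebra of $H\otimes C(\Delta)$ is a Kirchberg algebra, and the unital inclusion of $C(\Delta)$ into it is a KK-equivalence (\cite[Theorem 3.1]{Kum}, \cite{Pim}). As $\Delta$ is contractible, this algebra is isomorphic to $\OI$ by the Kirchberg--Phillips theorem \cite{Ph}. The action on $C(\Delta)$ extends to an action $\beta$ on $\OI$, which has no invariant state.

Let $\gamma$ be an outer action on $\A$, as given by Proposition \ref{prop:allG}. Put $\alpha=\gamma\otimes\bigotimes_\N\beta$ on $\A\otimes\bigotimes_\N\OI\cong\A$. This action is outer, because a nonzero slice of a unitary implementing $\alpha_g$ would be a multiple of a unitary implementing $\gamma_g$.

The embeddings $\iota_n$ of $\OI$ as the $n$-th tensor factor are equivariant and asymptotically central. Thus $\|\alpha^u_g(\iota_n(y))-\iota_n(\beta_g(y))\|\to0$ for every cocycle $u$. If $\varphi\in\St(\alpha^u)$, a limit point of $(\varphi\circ\iota_n)$ would be $\beta$-invariant. Hence $\St(\alpha^u)=\emptyset$.
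\end{proof}

\medskip
{\bf 3.} A traceless example without uniquely ergodic perturbations.

The connecting maps and the Euler class obstruction below are adapted from \cite{R1}. We index them by $G$-sets, so that the group acts on the limit.

Let $\Sigma\cong S^2$ be the space of rank one projections in $M_2(\bbC)$, and let $Q\subset\Sigma$ be countable and dense. Let $I$ be a countable $G$-set, and let $U$ be a unitary representation of $G$ on a separable Hilbert space $H$. Denote by $\B(I,H)$ the $C^*$-algebra of bounded $*$-strongly continuous functions $\Sigma^I\to B(H)$. It carries the action
\[
\alpha_g(b)(x)=U_gb(g^{-1}x)U_g^*,\qquad (g^{-1}x)_i=x_{gi}.
\]

Let $J$ be the countable set of triples $j=(D,c,m)$, where $D\subset I$ is finite, $c:D\to Q$, and $m\in\N$. It is a $G$-set by $gj=(gD,c(g^{-1}\,\cdot),m)$. Put
\[
I'=J\times I,\qquad H'=\bigoplus_{j=(D,c,m)}H\otimes\bigotimes_{i\in D}\bbC^2.
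\]
An element $g\in G$ maps the summand $j$ onto the summand $gj$, by $U_g$ and the relabeling $i\mapsto gi$. For $x\in\Sigma^{I'}$ define $x^j\in\Sigma^I$ by $x^j_i=c(i)$ if $i\in D$, and $x^j_i=x_{(j,i)}$ otherwise. Then
\[
\Psi(b)(x)=\bigoplus_{j=(D,c,m)}b(x^j)\otimes\bigotimes_{i\in D}x_{(j,i)}
\]
defines an injective equivariant $*$-homomorphism $\B(I,H)\to\B(I',H')$.

Start with $I_0=G$ and the trivial representation on $H_0=\bbC^2$. Iterating gives algebras $\B_n=\B(I_n,H_n)$ and an action $\alpha$ on their inductive limit $\B$. Let $P$ be the unit of $\B_0$, which is a fixed projection of $\B$. Define $q_g\in\B_0$ by $q_g(x)=x_g$. Then $q_g\le P$ and $\alpha_g(q_h)=q_{gh}$.

\begin{lemma}\label{lem:simple}
The algebra $\B$ is simple, $P$ is properly infinite, and $P\precsim q_1\oplus q_1$.
\end{lemma}

\begin{proof}
Let $e\in\B_n$ be a constant rank one projection. The summands with $D=\emptyset$ show that $\Psi(e)$ dominates a constant projection of infinite rank. That projection is equivalent to the unit of $\B_{n+1}$, which is properly infinite. Taking $n=0$ gives $P\oplus P\precsim e\le P$. A complex vector bundle of rank two over $S^2$ has a nowhere vanishing section, so $e\precsim q_1\oplus q_1$. This proves the last two assertions.

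A nonzero closed ideal of $\B$ contains a nonzero positive element $b$ of some $\B_n$. There are a constant rank one projection $e$, a number $\delta>0$ and $j=(D,c,1)$ such that $eb(x)e\ge\delta e$ whenever $x|_D=c$. So the ideal contains the projection $e\otimes\bigotimes_{i\in D}x_{(j,i)}$ in the summand $j$. This projection is full in the subalgebra $e\otimes C(\Sigma^{I_{n+1}},M_{2^{|D|}}(\bbC))$. Hence the ideal contains a constant rank one projection of $\B_{n+1}$. By the first paragraph it contains $\B_{n+2}$, and inductively all of $\B$.
\end{proof}

\begin{lemma}\label{lem:euler}
There is no finite set $F\subset G$ with $P\precsim\bigoplus_{g\in F}q_g$.
\end{lemma}

\begin{proof}
Let $L_i$ be the line bundle over $\Sigma^{I_n}$ given by the $i$-th coordinate. For finite $T\subset I_n$ put $L_T=\bigotimes_{i\in T}L_i$. We claim that at each stage $n$, the projection $\bigoplus_{g\in F}q_g$ is a pointwise orthogonal sum of countably many line bundles isomorphic to $L_{T_\lambda}$, where the sets $T_\lambda$ have distinct representatives $t_\lambda\in T_\lambda$.

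For $n=0$ take $T_g=\{g\}$. The summand $j=(D,c,m)$ of $\Psi$ turns $L_T$ into
\[
L_{\{j\}\times(T\setminus D)}\otimes L_{\{j\}\times D}=L_{\{j\}\times(T\cup D)}.
\]
The points $(j,t_\lambda)$ are then distinct representatives at the next stage. This proves the claim.

Suppose that $P\precsim\bigoplus_{g\in F}q_g$. Then this holds over some $\B_n$, where $P$ dominates a constant rank one projection. So $\bigoplus_\lambda L_{T_\lambda}$ has a continuous section of norm one. By compactness, a finite subsum has a nowhere vanishing section. Restrict it to the finitely many spheres indexed by the corresponding sets $T_\lambda$. Its Euler class
\[
\prod_\lambda\sum_{i\in T_\lambda}y_i,\qquad y_i=c_1(L_i),
\]
must then vanish. The cohomology ring of this product of spheres is the polynomial ring in the $y_i$ modulo the relations $y_i^2=0$. But the square-free monomial $\prod_\lambda y_{t_\lambda}$ occurs with positive coefficient, a contradiction.
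\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp} \textup{(ii)}]
Every separable subalgebra of a simple $C^*$-algebra lies in a separable simple subalgebra \cite[II.8.5]{Bl}. Apply this in $P\B P$, alternately with adjoining $G$-translates, and take the closure of the union. We obtain a separable simple $G$-invariant subalgebra $\A\subset P\B P$ which contains $P$, $q_1$ and two isometries with orthogonal ranges.

If $\alpha_g$ were inner on $\A$ for some $g\ne1$, then $q_g\sim q_1$. Lemma \ref{lem:simple} would give $P\precsim q_1\oplus q_g$, contrary to Lemma \ref{lem:euler}. So $\alpha$ is outer on $\A$.

Let $\beta$ be a cocycle perturbation of $\alpha$ on $\A$. Let $w\in\A$ be a unitary and put $r=w^*q_1w$. Then $\beta_g(r)\sim q_g$ for all $g$. By Lemma \ref{lem:euler}, no finite sum $\sum_{g\in F}\beta_g(r)$ is invertible in $\A$. So the states vanishing on all $\beta_g(r)$ form a nonempty compact convex $\beta$-invariant set. By amenability, some $\beta$-invariant state vanishes on $r$.

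Suppose that $\beta$ has only one invariant state $\varphi$. Then $\varphi(w^*q_1w)=0$ for every unitary $w$. Hence $q_1$ lies in the kernel of the GNS representation of $\varphi$, which contradicts the simplicity of $\A$.
\end{proof}

\end{document}
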